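\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Cog}{\operatorname{Cog}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bS}{\mathbb{S}}

\title{Splitting of operations, primitives and the Boardman--Vogt tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebra, operad, primitive element, bar construction, little cubes}

\begin{document}

\begin{abstract}
We show that every reduced simplicial operad $O$ can be split, up to
quasi-isomorphism, in such a way that its free algebra becomes a cofree Hopf
algebra. The operad of primitives of any such splitting is, after suspension, an
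integral chain model of the derived Boardman--Vogt tensor product
$O\otimes E_1$. In particular the operad $B_\infty$ of Getzler and Jones is an
$E_2$-operad over $\mathbb Z$. For a set operad $O$ we identify Loday's operad of
primitives with the top homology of $O\otimes E_1$, and we compute the homology
of $O\otimes E_m$ for all $m$.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Milnor and Moore \cite{MM} has a topological origin: the bracket on
the primitive part of the rational homology of a loop space is the Samelson
product. In \cite{Lo}, Loday found many other types of algebras whose free objects
are Hopf algebras. Most of them are obtained by writing an associative product as
a sum of several operations. He observed that the primitive elements form an
operad, and he ended with the problem of identifying it. The answer is the Lie
operad for associative algebras, the brace operad for dendriform algebras
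\cite{Ro}, the operad $B_\infty$ without differential for dipterous and
2-associative algebras \cite{LR}, and the Sabinin operad for magmatic algebras
\cite{SU,PI}. Each case needs its own computation. Yet the first three answers all
belong to the theory of double loop spaces.

Our aim is to prove the general theorem behind this coincidence. Let $O$ be a
simplicial operad such that $O(0)$ and $O(1)$ are points. A \emph{splitting} of $O$
is a dg operad $R$, quasi-isomorphic to the chains on $O$, which has a compatible
tensor product of algebras and an operation on which the unit acts from one side
only. Let $\BB_O$ be the operad of those $A_\infty$-algebras whose bar construction
is equipped with a strict action of $O$ compatible with the coproduct. Let
$O\otimes E_1$ be the tensor product of $\infty$-operads. We prove that splittings
exist, and that for each of them
\[
\BB_O\ \xrightarrow{\ \sim\ }\ \Lambda\Prim R\ \simeq\ C_*(O\otimes E_1),
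\]
where $\Lambda$ is the operadic suspension. This holds over $\mathbb Z$ and over any
field, with no cofibrancy assumption on $O$.

Read from right to left, the theorem gives a chain model of $O\otimes E_1$ by
generators and relations. When $O$ is the associative operad, it says that the
operad $B_\infty$ of Getzler and Jones \cite{GJ} is an $E_2$-operad. When $O$ is an
$E_n$-operad, it is a strict form of Dunn additivity at the chain level. Read from
left to right, it gives a topological meaning to primitives. For a set operad $O$,
Loday's operad of primitives is the top homology of $O\otimes E_1$. We also compute
the homology of $O\otimes E_m$ for every $m$, which extends the computation of the
homology of configuration spaces by Arnold and F.~Cohen \cite{Co}.

The closest earlier results concern particular operads. A quotient of $B_\infty$,
the operad of homotopy Gerstenhaber algebras \cite{GV}, is known to be an
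$E_2$-operad \cite{MS,KS}. The original attempt to relate $B_\infty$ itself to
configuration spaces met a difficulty explained in \cite{Vo}. In characteristic
zero Tamarkin analysed $B_\infty$ through the quantization of Lie bialgebras
\cite{Ta}; we know of no earlier determination of its homotopy type over
$\mathbb Z$. The principle that the bar construction trades one associative product
for a coproduct is well known. See Kadeishvili \cite{Ka} and Young \cite{Yo} for
$E_2$, Fresse \cite{Fr} and Lurie \cite[\S5.2]{HA} for $E_n$, and Safronov \cite{Sa}
for Poisson operads. What has to be proved is that strict structures on a bar
construction have the right homotopy type. For this we use the 2-associative
algebras of Loday and Ronco \cite{LR}, with a differential which is not a
derivation of the second product. Such differentials were considered by B\"orjeson
\cite{Bo}, and were related to $B_\infty$-algebras by G\'alvez-Carrillo, Ronco and
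Tonks \cite{GRT}.

In the first section we define splittings and show that they force cofreeness. In
the second we construct a universal splitting and identify its primitives with
$\BB_O$. These two sections are elementary. In the third we prove the main theorem
for set operads, using standard facts on $\infty$-operads. The fourth extends it to
simplicial operads. The fifth gives examples, and the last returns to the classical
operad of primitives.

\medskip
\noindent\textbf{Notation.}
The ground ring $k$ is a principal ideal domain. Complexes are graded
homologically, $s$ is the suspension, and the Koszul sign rule is in force. An
$\bS$-module $M$ is a functor from finite sets and bijections to complexes. The
tensor product is
\[
(M\otimes N)(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes N(S'').
\]
We write $k$ for its unit, and $I$ for the $\bS$-module $k$ placed in arity one.

Our dg operads $R$ are torsion-free and satisfy $R(0)=0$ and $R(1)=k$. Their
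algebras may be complexes, $\bS$-modules, or right modules over another operad. Thus
$R$ is the free $R$-algebra on $I$. We put $A_+=k\oplus A$, with augmentation
$\varepsilon$. The operad $\Lambda R$ acts on $A$ when $R$ acts on $sA$, so that
$\Lambda R(n)=s^{n-1}R(n)\otimes\mathrm{sgn}$.

A unital algebra or counital coalgebra in $\bS$-modules is \emph{connected} if its
component of arity zero is $k$. A bar denotes the augmentation ideal. The bar and
cobar constructions $B$ and $\Omega$ are applied only to torsion-free objects. On
connected objects they involve finitely many tensor powers in each arity. Hence they
preserve quasi-isomorphisms. The maps $\Omega BA\to A$ and $C\to B\Omega C$ are
quasi-isomorphisms (cf.\ \cite[Ch.~2]{LV}).

\section{Tensor rules and splittings}

\subsection{Definition}
Put $A\boxtimes B=A\oplus B\oplus(A\otimes B)$, so that
$(A\boxtimes B)_+=A_+\otimes B_+$. A \emph{tensor rule} for a dg operad $R$ is a
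natural $R$-algebra structure on $A\boxtimes B$, for all $R$-algebras $A$ and $B$,
such that the identifications
\[
(A\boxtimes B)\boxtimes C=A\boxtimes(B\boxtimes C),\qquad
A\boxtimes0=A=0\boxtimes A
\]
are morphisms of algebras. We ask that the rule be given by multilinear formulas.
It then applies in every symmetric monoidal dg category and commutes with symmetric
monoidal dg functors. Loday's coherent unit actions give tensor rules
\cite[\S3.2]{Lo}.

\subsection{Example: reduced operads}
A simplicial operad $O$ is \emph{reduced} if $O(0)$ and $O(1)$ are points. A set
operad is regarded as a constant simplicial operad. Throughout, $P$ denotes the dg
operad of normalized chains on the $O(n)$, $n\geq1$.

If $A$ is a $P$-algebra, the operations extend to $A_+$: to put $1$ in an input,
one composes with the element of $O(0)$. The Alexander--Whitney diagonal then makes
$P$ act on $A_+\otimes B_+$. This is a tensor rule. For a set operad, the elements
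of $O(n)$ act diagonally.

\subsection{Proposition (cf.\ \cite[\S3.3, \S5]{Lo})}\label{hopf}
\emph{Let $R$ have a tensor rule, and let $\Delta:R\to R\boxtimes R$ be the
morphism of $R$-algebras which sends $x\in I$ to $x\otimes1+1\otimes x$. It makes
$R_+$ a connected coassociative coalgebra. The primitive part $\Prim R$ is a
suboperad of $R$, and $\Delta$ is a morphism of right $\Prim R$-modules.}

\begin{proof}
Coassociativity and counitality compare morphisms of algebras which agree on $I$.
Put $\PP=\Prim R$, and let $\gamma:R\circ\PP\to R$ be the composition. The maps
$\Delta\gamma$ and $(\gamma\boxtimes\gamma)(\Delta\circ\PP)$ are morphisms of
$R$-algebras. They agree on the generators $\PP$ of the free algebra $R\circ\PP$, so
they are equal. This is the last assertion. It implies
$\gamma(\PP\circ\PP)\subset\PP$.
\end{proof}

\subsection{Definition}\label{split}
Let $R$ have a tensor rule. Let ${\succ}\in R(2)$ be an element of degree zero, not
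necessarily a cycle, and put $1\succ x=x$. We call $\succ$ a \emph{splitting
operation} if
\begin{equation}\label{eq:split}
\begin{aligned}
(a\otimes b)\succ(1\otimes b')&=a\otimes(b\succ b'),\\
(a\otimes b)\succ(a'\otimes1)&=\varepsilon(b)\,(a\succ a')\otimes1
\end{aligned}
\end{equation}
for all $a\in A_+$, $b\in B_+$, $a'\in A$ and $b'\in B$. In Loday's setting these
identities express the unit action $1\succ x=x$, $x\succ1=0$.

A \emph{splitting} of a reduced operad $O$ is a dg operad $R$ with a tensor rule
and a splitting operation, together with a quasi-isomorphism $P\to R$ which respects
the tensor rules.

The first part of the next statement follows the method of \cite{Ro,LR}. We write
$T^c(V)$ for the tensor coalgebra, with deconcatenation.

\subsection{Proposition (Cofreeness)}\label{cofree}
\emph{Let $R$ have a tensor rule and a splitting operation. Let $H$ be a connected
torsion-free dg coalgebra in $\bS$-modules. Suppose that $\bar H$ is an $R$-algebra
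and that $\Delta:\bar H\to\bar H\boxtimes\bar H$ is a morphism of algebras. Put
$V=\Prim H$.}
\begin{itemize}
\item[(a)] \emph{The map $\varphi:T^c(V)\to H$ given by}
\[
\varphi(v_1\cdots v_n)=(\cdots(v_1\succ v_2)\cdots)\succ v_n
\]
\emph{is an isomorphism of graded coalgebras.}
\item[(b)] \emph{The inclusion $s^{-1}V\to\bar\Omega H$ is a quasi-isomorphism.}
\end{itemize}

\begin{proof}
Write $\Delta x=\sum x'\otimes x''$. For $v\in V$, the identities \eqref{eq:split}
give
\[
\Delta(x\succ v)=(x\succ v)\otimes1+\sum x'\otimes(x''\succ v).
\]
By induction on the length, $\varphi$ is a morphism of coalgebras.

Let $\bar\Delta_n:\bar H\to\bar H^{\otimes n}$ be the iterated reduced coproduct.
The map $\bar\Delta_n\varphi$ is the inclusion on $V^{\otimes n}$ and kills shorter
words. Hence $\varphi$ is injective.

Suppose that $\bar\Delta_{n+1}x=0$. Then $\bar\Delta_nx$ is killed by $\bar\Delta_2$
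in each factor. Since $\bar H$ and $\bar H/V\subset\bar H\otimes\bar H$ are flat, it
lies in $V^{\otimes n}$. The element $x-\varphi\bar\Delta_nx$ is then killed by
$\bar\Delta_n$. As $\bar\Delta_{r+1}$ vanishes in arity $r$, induction on $n$ shows
that $\varphi$ is onto.

For (b), consider the sequence of complexes
\[
0\to V\to\bar H\to\bar H^{\otimes2}\to\bar H^{\otimes3}\to\cdots
\]
given by the cobar differential. It is finite in each arity, so it is enough to
show that it is exact. By (a) we may compute in $T^c(V)$. The words of length one
account for $V$. The words of length $n\geq2$ contribute $V^{\otimes n}$ tensored
with the augmented cochain complex of the simplex on the $n-1$ possible cuts. This
complex is contractible.
\end{proof}

\section{The universal splitting}

In this section $O$ is any reduced simplicial operad.

\subsection{The operad $\BB_O$}
An \emph{$O$-Hopf algebra} is a conilpotent dg coalgebra $H$ with a $P$-algebra
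structure on $\bar H$ such that $\Delta:\bar H\to\bar H\boxtimes\bar H$ is a morphism
of $P$-algebras. A \emph{$\BB_O$-algebra} is a complex $A$ with an $O$-Hopf algebra
structure on the coalgebra $T^c(sA)$, whose differential extends that of $sA$. A
morphism is a map $g$ such that $T^c(sg)$ preserves the structure.

The differential and the operations of $T^c(sA)$ are determined by their projections
onto $sA$. These are operations $m_n$ on $A$ of degree $n-2$, and operations
\[
\mu_{n_1,\dots,n_r}:A^{\otimes n_1}\otimes\cdots\otimes A^{\otimes n_r}\to A,
\qquad\mu\in P(r),\ n_i\geq1,
\]
of degree $|\mu|+n_1+\cdots+n_r-1$. Projecting the axioms gives multilinear
relations between these operations, and formulas for their boundaries. This presents
a dg operad $\BB_O$. We shall see that it is torsion-free.

\subsection{The operad $P^\flat$}
Let $N$ be the dg operad generated by a binary operation $x\cdot y$ of degree zero
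and by its boundary, modulo the dg ideal generated by the associator. An $N$-algebra
is a complex with an associative product which need \emph{not} be a chain map. Let
$P^\flat$ be the coproduct of the operads $P$ and $N$.

For $P^\flat$-algebras $A$ and $B$, let $P$ act on $A\boxtimes B$ by its tensor rule,
and put
\[
(a\otimes b)\cdot(a'\otimes b')
=\varepsilon(b)\,(a\cdot a')\otimes b'+\varepsilon(a')\,a\otimes(b\cdot b')
-\varepsilon(b)\varepsilon(a')\,a\otimes b'.
\]
This is the quotient of the free product of the associative algebras $A$ and $B$ by
the relation $B\cdot A=0$. For three algebras, both bracketings give the quotient of
the free product by $B\cdot A=C\cdot A=C\cdot B=0$. So we have a tensor rule. A
counital coproduct is multiplicative for this product exactly when
\begin{equation}\label{eq:inf}
\Delta(x\cdot y)=\sum(x\cdot y')\otimes y''+\sum x'\otimes(x''\cdot y)-x\otimes y .
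\end{equation}
This is the unital infinitesimal relation of \cite[\S4.5]{Lo}. It holds for
concatenation and deconcatenation.

\subsection{Proposition}\label{flat}
\emph{The operad $P^\flat$, with the operation $\cdot\,$, is a splitting of $O$.}

\begin{proof}
The identities \eqref{eq:split} are read off from the formula for the product.

We describe $N$. Define a graded $\bS$-module $G$, by induction on the arity, by
\[
G=I\oplus s^{-1}T^{\geq2}(G),\qquad
T^{\geq2}(G)=\bigoplus_{j\geq2}G^{\otimes j}.
\]
On the free associative algebra $G\oplus T^{\geq2}(G)$, let $d$ vanish on $G$ and map
$T^{\geq2}(G)$ identically onto its shifted copy. A chain map from $I$ to an
$N$-algebra extends uniquely to this object, by induction on the arity. Indeed, the
product prescribes it on $T^{\geq2}(G)$, and the differential then prescribes it on
$s^{-1}T^{\geq2}(G)$. So this object is the free $N$-algebra on $I$, which is $N$.
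Consequently $N(n)$ is a contractible complex of free modules for $n\geq2$.

The complex $P^\flat(n)$ is a direct sum indexed by rooted trees with $n$ labelled
leaves. Their vertices have at least two inputs and are coloured alternately by $P$
and $N$. Such a tree has no automorphisms, and its summand is the tensor product of
the complexes attached to its vertices. Every summand with a vertex of colour $N$ is
contractible. What remains is $P(n)$.
\end{proof}

\subsection{Theorem}\label{algebraic}
\emph{For every splitting $R$ of $O$ there is a canonical quasi-isomorphism of operads
\[
\theta:\BB_O\longrightarrow\Lambda\Prim R .
\]
For $R=P^\flat$ it is an isomorphism.}

\begin{proof}
Put $\PP=\Prim R$. By \ref{hopf} and \ref{cofree} we have $R_+\cong T^c(\PP)$, and
this is an $O$-Hopf algebra in right $\PP$-modules. Therefore $s^{-1}\PP$ is a
$\BB_O$-algebra in right $\PP$-modules. Its endomorphism operad in this category is
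$\Lambda\PP$. This defines $\theta$.

Suppose that $R=P^\flat$. The isomorphism $\varphi$ then turns concatenation into the
product $\cdot\,$. Let $A$ be a $\BB_O$-algebra in $\bS$-modules, and put
$H=T^c(sA)$. Concatenation makes $\bar H$ a $P^\flat$-algebra, and its coproduct is a
morphism of $P^\flat$-algebras by \eqref{eq:inf}.

A chain map $I\to sA$ extends uniquely to a morphism of $P^\flat$-algebras
$g:P^\flat\to\bar H$. This morphism commutes with the coproducts, because it does so
on $I$. Thus $g$ sends $\PP$ into $sA$. Since it also preserves concatenation,
$g=T^c(g|_\PP)$. So $g$ comes from a morphism of $\BB_O$-algebras $s^{-1}\PP\to A$.

Conversely, a morphism of $\BB_O$-algebras $s^{-1}\PP\to A$ induces a morphism of
$P^\flat$-algebras, so it is determined by its restriction to $s^{-1}I$. Hence
$s^{-1}\PP$ is the free $\BB_O$-algebra on $s^{-1}I$. This means that $\theta$ is an
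isomorphism.

For a general $R$, the map $\theta$ now induces a morphism of $O$-Hopf algebras
\[
P^\flat_+=T^c(\Prim P^\flat)\longrightarrow T^c(\Prim R)=R_+ .
\]
It is the identity on $I$, so it commutes with the two maps from $P_+$. These are
quasi-isomorphisms, hence so is our morphism. Apply $\Omega$ and \ref{cofree}(b) to
conclude.
\end{proof}

\section{Primitives and the tensor product of operads}

\subsection{Recollections}\label{facts}
All $\infty$-operads below have one colour. For such an operad $Q$, let $C_*(Q)$ be
the operad of its chains in positive arities. It is an operad in the derived
$\infty$-category $D(k)$. Every dg operad also defines an operad in $D(k)$, and
$\simeq$ denotes equivalence of such operads. We use the following facts.

\begin{itemize}
\item[(F1)] For every symmetric monoidal $\infty$-category $\mathcal D$ one has
\[
\Alg_{Q\otimes Q'}(\mathcal D)\simeq\Alg_Q(\Alg_{Q'}(\mathcal D)).
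\]
The functor $-\otimes Q'$ preserves colimits, and $E_m\otimes E_n\simeq E_{m+n}$. If
$Q$ is unital, that is if $Q(0)$ is contractible, then $Q\otimes Q'$ is unital and
$Q\otimes E_0\simeq Q$. See \cite[\S\S2.2.5, 2.3.1, 3.2.4, 5.1.2]{HA}.

\item[(F2)] If the tensor product of a symmetric monoidal category preserves a class
$W$ of maps, the localization at $W$ is a symmetric monoidal $\infty$-category. A lax
symmetric monoidal functor which preserves $W$, and whose structure maps lie in $W$,
induces a symmetric monoidal functor between the localizations. See
\cite[\S4.1.7]{HA} and \cite[App.~A]{NS}.

\item[(F3)] The right adjoint of a symmetric monoidal functor is lax symmetric
monoidal, and the adjunction lifts to $Q$-algebras \cite[\S7.3.2]{HA}.

\item[(F4)] Let $\cS$ be the derived $\infty$-category of $\bS$-modules. The
localization of the category of augmented dg algebras in $\bS$-modules is
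$\cA=\Alg_{E_1}(\cS)_{/k}$ \cite[\S4.1.8]{HA}. We may restrict to torsion-free
algebras, since cofibrant ones are torsion-free.

\item[(F5)] Let $D(\PP)$ be the derived $\infty$-category of right modules over a dg
operad $\PP$. An object $Y$ has an endomorphism operad in $D(k)$, with
$\End(Y)(n)=\mathrm{RHom}(Y^{\otimes n},Y)$. Algebra structures on $Y$ correspond to
maps of operads into $\End(Y)$ \cite{CH,Ha}.
\end{itemize}

Let $X$ denote $\PP$ regarded as a right module over itself. Then $X^{\otimes n}$ is
free on one generator of arity $n$. Hence $\End(X)\simeq\PP$ and
$\End(s^{-1}X)\simeq\Lambda\PP$.

The shuffle map $BA\otimes BA'\to B(A\otimes A')$ is an associative and symmetric
quasi-isomorphism of coalgebras. By (F2) and (F4), the bar construction is therefore
symmetric monoidal on $\cA$. It takes $Q$-algebras to $Q$-algebras.

\subsection{Proposition}\label{free}
\emph{Let $Q$ be a unital $\infty$-operad, and let $F$ be the free
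$Q\otimes E_1$-algebra on $s^{-1}I$ in $\cS$, with its augmentation. Then the natural
map $I\to BF$ exhibits $BF$ as the free $Q$-algebra on $I$. In particular
$BF(n)\simeq C_*(Q(n))$.}

\begin{proof}
Let $\cS_*$ be the $\infty$-category of objects $k\oplus M$ of $\cS$ with their unit
and augmentation. For a cofibrant algebra $A$, the projection
$\bar BA\to s(\bar A/\bar A^2)$ is a quasi-isomorphism. So $B:\cA\to\cS_*$ is given by
the suspended derived indecomposables. In particular it is a left adjoint. It is also
symmetric monoidal.

By (F3) the adjunction lifts to $Q$-algebras. The lifted right adjoint commutes with
the forgetful functors. Therefore $B$ commutes with their left adjoints, the free
$Q$-algebra functors.

By (F1), $F$ is the free $Q$-algebra in $\cA$ on the tensor algebra $T(s^{-1}I)$. We
have $BT(s^{-1}I)\simeq k\oplus I$. So $BF$ is the free $Q$-algebra in $\cS_*$ on
$k\oplus I$. As $Q$ is unital, $\Alg_Q(\cS_*)\simeq\Alg_Q(\cS)_{/k}$. Under this
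equivalence $BF$ is the free $Q$-algebra on $I$, namely
$\bigoplus_nQ(n)\otimes_{h\Sigma_n}I^{\otimes n}$. Finally, $I^{\otimes n}$ is the
regular representation of $\Sigma_n$, placed in arity $n$.
\end{proof}

\subsection{Theorem}\label{set}
\emph{Let $O$ be a reduced set operad. There is an equivalence of operads, natural
in $O$,}
\[
f:C_*(O\otimes E_1)\ \xrightarrow{\ \simeq\ }\ \Lambda\Prim P^\flat=\BB_O .
\]

\begin{proof}
Put $\PP=\Prim P^\flat$ and $H=P^\flat_+\cong T^c(X)$.

\emph{Construction of $f$.}
Let $\MM$ be the category of dg right $\PP$-modules which, as graded modules, are
direct sums of shifts of the $X^{\otimes n}$, with finitely many summands for each
$n$. Ordering the generators by arity, then by degree, shows that these are cell
modules. The category $\MM$ is closed under tensor products.

Let $\Alg(\MM)$ and $\Cog(\MM)$ be the categories of connected algebras and connected
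coalgebras in $\MM$. Let $W$ denote quasi-isomorphisms. The functors $B$ and $\Omega$
act between these categories and become inverse equivalences after localization. By
(F2) we get symmetric monoidal functors
\begin{equation}\label{eq:zigzag}
\Cog(\MM)[W^{-1}]\ \xleftarrow[\ \simeq\ ]{B}\ \Alg(\MM)[W^{-1}]
\longrightarrow\Alg_{E_1}(D(\PP))_{/k}.
\end{equation}

By \ref{hopf}, $H$ is an $O$-algebra in $\Cog(\MM)$. Transport it along $B$. We obtain
an $O$-algebra $A$ in the middle term, with an equivalence of $O$-algebras
$BA\simeq H$. Its underlying object is $\Omega H$.

By (F1), the image of $A$ on the right is an augmented $O\otimes E_1$-algebra in
$D(\PP)$. Its augmentation ideal $\bar A$ is thus a $C_*(O\otimes E_1)$-algebra. By
\ref{cofree}(b), the map of right modules $s^{-1}X\to\bar\Omega H\simeq\bar A$ is an
equivalence. So (F5) gives a map of operads
\[
f:C_*(O\otimes E_1)\longrightarrow\End(s^{-1}X)\simeq\Lambda\PP .
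\]

\emph{The map $f$ is an equivalence.}
Forget the right $\PP$-module structures. Let $F$ be as in \ref{free}, with $Q=O$. The
inclusion $s^{-1}I\to s^{-1}X\simeq\bar A$ extends to a morphism $u:F\to A$ of
$O\otimes E_1$-algebras. On augmentation ideals, $u$ is the map
\[
f\circ s^{-1}I:\ C_*(O\otimes E_1)\circ s^{-1}I\longrightarrow
\Lambda\PP\circ s^{-1}I .
\]
In arity $n$ this is $f(n)$, up to a shift and the sign representation. So it is
enough to prove that $u$ is an equivalence.

Consider the morphism of $O$-algebras $Bu:BF\to BA\simeq H$. It maps $I$
isomorphically onto $H(1)$. Its source is free on $I$, by \ref{free}. Its target is
free on $I$ too. Indeed, $P_+$ is the free $O$-algebra on $I$ in $\cS$, because
$\Sigma_n$ acts freely on $I^{\otimes n}$, and $P_+\to H$ is a quasi-isomorphism of
$O$-algebras by \ref{flat}. Hence $Bu$ is an equivalence.

Both $F$ and $A$ are connected. If $n$ were the least arity in which $u$ is not an
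equivalence, the cone of $Bu$ in arity $n$ would be the suspension of the cone of
$u(n)$. This is impossible, so $u$ is an equivalence.

\emph{Naturality.}
A morphism $O\to O'$ induces a morphism $\PP\to\PP'$. Extension of scalars is a
symmetric monoidal functor $\MM\to\MM'$ which sends $X$ to $X'$. It preserves
quasi-isomorphisms, since the objects of $\MM$ are cell modules. It commutes with $B$,
with $\Omega$ and with the shuffle map. It carries the $O$-algebra $H=T^c(X)$ to
$H'=T^c(X')$, with the action restricted to $O$. Thus the diagram \eqref{eq:zigzag},
the map of operads $O\to\Cog(\MM)$ defined by $H$, and the map
$s^{-1}X\to\bar\Omega H$ all depend functorially on $O$. The map $f$ was constructed
from these data alone.
\end{proof}

\section{Simplicial operads}

The Alexander--Whitney diagonal is not cocommutative, so the preceding proof does not
apply directly to a simplicial operad. We apply it in each simplicial degree and
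compare the result with $\BB_O$.

\subsection{Theorem}\label{main}
\emph{Let $O$ be a reduced simplicial operad, and let $R$ be any splitting of $O$.
Then}
\[
\BB_O\ \xrightarrow{\ \sim\ }\ \Lambda\Prim R\ \simeq\ C_*(O\otimes E_1).
\]

\begin{proof}
By \ref{algebraic} it is enough to treat $R=P^\flat$. Put $\PP=\Prim P^\flat$. Let
$O_q$ be the set operad of $q$-simplices of $O$. Let $R_q$ be its universal splitting,
and put $\PP_q=\Prim R_q$. Write $\Tot$ for the normalized total complex. The shuffle
map makes $\PP'=\Tot\PP_\bullet$ a dg operad.

Geometric realizations of one-coloured operads are computed arity by arity. They
commute with chains and, by (F1), with $-\otimes E_1$. The naturality in \ref{set}
therefore gives
\[
C_*(O\otimes E_1)\simeq|C_*(O_\bullet\otimes E_1)|\simeq\Lambda\PP' .
\]
It remains to show that $\PP\simeq\PP'$.

Put $M=\Tot R_\bullet$. The shuffle map makes $M$ a $P^\flat$-algebra in right
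$\PP'$-modules. The Alexander--Whitney map makes $M_+$ a connected dg coalgebra. On
normalized complexes the shuffle map $EZ$ and the Alexander--Whitney map $AW$ satisfy
\[
AW\circ\Tot(1\otimes\tau\otimes1)\circ EZ
=(EZ\otimes EZ)\circ(1\otimes\tau\otimes1)\circ(AW\otimes AW),
\]
where $\tau$ is the symmetry \cite[Ch.~5]{AM}. This identity has three consequences.
\begin{itemize}
\item The coproduct of $M$ is a morphism of $P$-algebras.
\item It is a morphism of right $\PP'$-modules. To see this, apply the identity with
one of the four factors equal to $k$.
\item It satisfies \eqref{eq:inf}. Indeed, the three terms of \eqref{eq:inf} are the
componentwise products of $x\otimes1$ and $\Delta y$, of $\Delta x$ and $1\otimes y$,
and of $x\otimes1$ and $1\otimes y$. The identity applies to each of them.
\end{itemize}
Hence \ref{cofree} applies to $M_+$. Moreover the morphism of $P^\flat$-algebras
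$g:P^\flat\to M$ which is the identity on $I$ is a morphism of coalgebras.

The left action of $\PP$ preserves $V=\Prim M$. Indeed, the action
$P^\flat\circ V\to M$ is a morphism of coalgebras, by the argument of \ref{hopf}. So
$V$ is a $\PP$-algebra in right $\PP'$-modules. Acting on the identity element of
$V(1)$ gives two maps
\[
\PP\longrightarrow V\longleftarrow\PP' .
\]
We claim that both are quasi-isomorphisms.

The maps $P\to P^\flat$ and $P\to M$ are quasi-isomorphisms by \ref{flat}, the second
because it is one in each simplicial degree. So $g$ is a quasi-isomorphism. By
\ref{cofree}(b), so is $\PP\to V$.

For the other map, consider
\[
s^{-1}\PP'\longrightarrow\Tot\bar\Omega((R_\bullet)_+)
\xrightarrow{\ AW\ }\bar\Omega(M_+).
\]
The first arrow is a quasi-isomorphism by \ref{cofree}(b) in each simplicial degree.
The second is one by the Eilenberg--Zilber theorem in each cobar length. The composite
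factors through the quasi-isomorphism $s^{-1}V\to\bar\Omega(M_+)$. This proves the
claim.

We finish by the torsor argument of \cite{CW}. Since $V$ is equivalent to $\PP'$ as a
right $\PP'$-module, the left action defines a map of operads
$\PP\to\End(V)\simeq\PP'$. On underlying $\bS$-modules it is the composite
$\PP\to V\simeq\PP'$, which is an equivalence.
\end{proof}

\subsection{Remark}
Combining \ref{main} with \ref{cofree}(b) gives
\[
C_*((O\otimes E_1)(n))\simeq s^n\,\Omega(P_+)(n),\qquad n\geq1 .
\]
The right-hand side is a sum, over the ordered partitions $(S_1,\dots,S_j)$ of
$\{1,\dots,n\}$, of the complexes $s^{n-j}P(S_1)\otimes\cdots\otimes P(S_j)$. It carries
no evident operad structure. The role of the splitting is to replace it by the
primitives of a cofree coalgebra, which do compose.

\section{Examples}

\subsection{Splitting one operation}
Suppose that $O(2)$ is not empty, and choose a vertex $*$ of it. Let $R$ be obtained
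from $P$ by freely adjoining a binary operation $\succ$ and its boundary. Putting
$x\prec y=x*y-x\succ y$, we have split $*$ into two operations with opposite boundaries.
Choose the unit action $1\succ x=x$, $x\succ1=0$, and use Loday's tensor rule:
\begin{align*}
(a\otimes b)\succ(a'\otimes b')&=\pm(a*a')\otimes(b\succ b')
\quad\text{if $b\in B$ or $b'\in B$},\\
(a\otimes1)\succ(a'\otimes1)&=(a\succ a')\otimes1 .
\end{align*}
There is no relation to check, and \eqref{eq:split} holds. The map $P\to R$ is a
quasi-isomorphism by the tree argument of \ref{flat}. So the primitives of this
splitting, of the kind studied in \cite{Lo}, already model $O\otimes E_1$.

\subsection{No operations}
If $O(n)$ is empty for $n\geq2$, then $O=E_0$ and $\BB_O$ is the operad $A_\infty$.
Theorem \ref{main} recovers the fact that $A_\infty$ is an $E_1$-operad.

\subsection{Associative algebras}
For $O=As$, the operad $\BB_O$ governs the dg bialgebra structures on $T^c(sA)$. It is
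the operad $B_\infty$ of \cite{GJ}. Since $E_1\otimes E_1\simeq E_2$, we obtain
\[
B_\infty\simeq C_*(E_2;\mathbb Z).
\]

A smaller splitting is Chapoton's differential graded version of the operad of
dendriform trialgebras \cite{Ch}, with the unit action of \cite[\S4.4]{Lo}. Its
underlying nonsymmetric operad consists of the cellular cochains of the associahedra.
Its primitives are generated by the braces and the middle product \cite{BR}, which are
the operations of \cite{GV}. From this point of view, the theorem of \cite{MS,KS}
reflects the contractibility of the associahedra.

\subsection{Commutative algebras}
If each $O(n)$ is a point, then $O\otimes E_1\simeq O$. So the operad of
$A_\infty$-algebras whose bar construction is a commutative dg Hopf algebra is
equivalent to $Com$, in every characteristic.

\subsection{Little cubes}
The $n$-th stage $O$ of the Smith filtration of the Barratt--Eccles operad is a reduced
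simplicial $E_n$-operad \cite{Be}. Hence the $A_\infty$-algebras whose bar construction
is a strict $O$-Hopf algebra are governed by an $E_{n+1}$-operad, over $\mathbb Z$.

\section{The operad of primitives}

In this section $O$ is a reduced set operad. Thus $P$ has no differential, and $\Prim P$
is the operad of primitives of \cite[\S5]{Lo}; see also \cite{LP}.

\subsection{Theorem}\label{top}
\emph{The homology of $(O\otimes E_1)(n)$ vanishes above degree $n-1$. The groups
$H_{n-1}((O\otimes E_1)(n);k)$ form an operad isomorphic to $\Lambda\Prim P$.}

\begin{proof}
Put $\PP=\Prim P^\flat$. We have quasi-isomorphisms
\[
s^{-1}\PP\longrightarrow\bar\Omega(P^\flat_+)\longleftarrow\bar\Omega(P_+).
\]
The last complex lies in degrees at most $-1$, and its homology in degree $-1$ is
$s^{-1}\Prim P$. Hence $H_i(\PP)=0$ for $i>0$, and the inclusion of operads
$\Prim P\subset\PP$ induces an isomorphism onto $H_0(\PP)$. Now apply \ref{set}.
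\end{proof}

The rest of the homology is given by a Poincar\'e--Birkhoff--Witt argument, which is
classical for twisted Hopf algebras \cite{St,LP}. We give the proof, since our products
need not be associative.

\subsection{Lemma}\label{pbw}
\emph{Let $C$ be a connected cocommutative coalgebra in graded $\bS$-modules, with zero
differential and with each $C(n)$ free of finite rank. Suppose that there is a coalgebra
map $C\otimes C\to C$ for which $1$ is a two-sided unit. Put $L=\Prim C$. For a partition
$\pi$ of $\{1,\dots,n\}$, put $L_\pi=\bigotimes_{S\in\pi}L(S)$. Then
$C(n)\cong\bigoplus_\pi L_\pi$. The homology of $\Omega C$ in arity $n$ and cobar length
$j$ is the sum of the $s^{-j}L_\pi$ over the partitions with $j$ blocks.}

\begin{proof}
Order the blocks of each partition by their least elements. Send
$l_1\otimes\cdots\otimes l_j\in L_\pi$ to $(\cdots(l_1l_2)\cdots)l_j$. The coproduct of this
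element is the signed sum over all ways of distributing the $l_i$ between the two factors,
keeping their order. So we have a map from the symmetric coalgebra on $L$ to $C$ which
commutes with coproducts and with increasing relabellings.

It is bijective, by the argument of \ref{cofree}(a). The only new point is that, if
$\bar\Delta_{j+1}x=0$, then $\bar\Delta_jx\in L^{\otimes j}$ is symmetric. It is therefore
the symmetrization of its components with increasing least elements.

The complex $\Omega C(n)$ now splits according to $\pi$. If $\pi$ has $j$ blocks, its summand
is $L_\pi$ tensored with the complex spanned by the ordered partitions of the set of blocks.
This is the cellular chain complex of the permutohedron of dimension $j-1$, whose vertices
lie in length $j$. Its homology is $k$, in length $j$.
\end{proof}

\subsection{Theorem}\label{series}
\emph{Suppose that the sets $O(n)$ are finite and that $O(2)$ is not empty. Put
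$f_O(x)=\sum_{n\geq0}|O(n)|\,x^n/n!$. For every $m\geq0$, the integral homology of the spaces
$(O\otimes E_m)(n)$ is free, and}
\[
\sum_{n,i\geq0}\operatorname{rank}H_i\bigl((O\otimes E_m)(n)\bigr)\,t^i\,\frac{x^n}{n!}
=f_O(t^mx)^{1/t^m}.
\]

\begin{proof}
Take $k=\mathbb Z$. The case $m=0$ is clear. Assume the result for $Q=O\otimes E_m$. Let $F$
be as in \ref{free}, represented by a connected torsion-free dg algebra. Since
$Q\otimes E_1\simeq O\otimes E_{m+1}$, we have
\[
F(n)\simeq s^{-n}C_*((O\otimes E_{m+1})(n)).
\]

Put $C=H_*(BF)$. By \ref{free}, $C(n)=H_*(Q(n))$, which is free of finite rank. So $C$ is a
coalgebra. The functor $B$ is symmetric monoidal as a functor to coalgebras. Hence the coproduct
$BF\to BF\otimes BF$ is a morphism of $Q$-algebras. Its source is free on $I$, and its
restriction to $I$ is symmetric. Therefore $C$ is cocommutative. An element of $O(2)$ provides
the product required in \ref{pbw}.

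By that lemma, the generating series of $L=\Prim C$ is the logarithm of the series of $C$,
namely $t^{-m}\log f_O(t^mx)$. In particular $L(n)$ is concentrated in degree $m(n-1)$.

Filter $\Omega BF\simeq F$ by cobar length. The filtration is finite in each arity, and the
second page of its spectral sequence is the homology of $\Omega C$. A partition $\pi$ with $j$
blocks contributes $L_\pi$ in total degree $m(n-j)-j$. After the shift by $n$, this degree is
$(m+1)(n-j)$.

If $m=0$, the spectral sequence collapses because $C$ is concentrated in degree zero. If
$m\geq1$, it collapses because the degrees which occur in a given arity differ by multiples of
$m+1$. All the terms are free, so the homology is free. Its series is
$\exp\bigl(t^{-m-1}\log f_O(t^{m+1}x)\bigr)$.
\end{proof}

\subsection{Examples}
For $O=As$, Theorem \ref{top} identifies $\Prim As=Lie$ with the top homology of $E_2$. Theorem
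\ref{series} gives $(1-t^mx)^{-1/t^m}$, the series of the configuration spaces of
$\mathbb R^{m+1}$ \cite{Co}. For the commutative operad the series is $e^x$, and there is no
primitive operation besides the identity.

Let $Mag$ be the operad of magmas with a two-sided unit, which is the last case considered in
\cite{Lo}. Here $f_O(x)=1+(1-\sqrt{1-4x})/2$. The Poincar\'e polynomials of
$(Mag\otimes E_1)(n)$ for $n=2,3,4$ are
\[
1+t,\qquad1+3t+8t^2,\qquad1+6t+35t^2+78t^3 .
\]
In characteristic zero, the Sabinin operad $\Prim Mag$ \cite{SU,PI} is thus the top homology of
$Mag\otimes E_1$, up to suspension. It stands to this operad as the Lie operad stands to the
little discs.

\end{document}
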